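\documentclass[aps,twocolumn,showkeys,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\fl}{\lfloor k/s\rfloor}
\newcommand{\tl}{\trianglelefteq}

\begin{document}

\title{Cost of $s$-fold Decisions in Exact Quantum Statistics \\ for Any Spectrum and Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The cost of learning that $N$ entities, shared among $s$ equiprobable states, all occupy one of them was calculated by Niven for states whose levels have equal energy. Here each state has an arbitrary spectrum and temperature. It is proved that cooling raises the cost for Fermi-Dirac (FD) entities and lowers it for Bose-Einstein (BE) entities, for all $N$ and $s$. Niven's formulas, evaluated at an effective degeneracy, are shown to be sharp upper bounds. The FD cost crosses one $s$-bit at a unique temperature, if it crosses at all, and the critical degeneracy is asymptotic to $N^2/(s\ln N)$. Finally, the distributions of outcomes are ordered by majorization, so that the mean cost of recording the outcome obeys the opposite inequalities.
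\end{abstract}

\keywords{entropy, information theory, quantum statistics, majorization, Schur polynomials, Maxwell's demon}

\maketitle

\section{Introduction}

Boltzmann's principle gives an entropy to any finite collection of entities, with no need for Stirling's formula. Niven used it to obtain exact Maxwell-Boltzmann (MB), Bose-Einstein (BE) and Fermi-Dirac (FD) entropies, and from these the cost of a binary \cite{Niven1} and an $s$-fold \cite{Niven2} decision. Each state consisted of $g$ levels of equal energy. Formulas and plots indicated that, with $N$ known, the cost per entity is below one $s$-bit in MB and BE systems. For FD systems this held in a range of parameters that was left undetermined.

A physical state, such as a trap or a compartment of a box, has levels of unequal energy, and the cost then depends on the whole spectrum. Work on the quantum Szilard engine covers two entities in two compartments \cite{Kim} and the low-temperature limit \cite{Plesch}. Classical inequalities for symmetric polynomials, such as Newton's \cite{HLP}, compare a given spectrum with the MB and degenerate cases. S\"ut\H{o} \cite{Suto} showed that the BE free energy is convex in the number of entities, and that mean occupancies increase with this number. Studies of composite bosons bound single partition functions, or their successive ratios, by the purity of the spectrum \cite{COW,TBM}. These last bounds do not bound the cost, in which such quantities appear in both numerator and denominator. To my knowledge, no earlier result compares the costs at two temperatures for general $N$.

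This comparison is made here for every spectrum, $N$ and $s$. It leads to sharp bounds on the cost, to the missing FD threshold, and to an ordering of the full distributions of outcomes. The main step is a second-order property of the mean occupancies (Lemma \ref{lem1}), which is deduced from a theorem of Khare and Tao \cite{KT}.

\section{Background}

Let $N\ge2$ non-interacting entities be shared among $s\ge2$ identical states at temperature $T$. Each state has levels $\epsilon_1\le\epsilon_2\le\cdots$, repeated according to multiplicity. Their Boltzmann factors $x_j\propto e^{-\epsilon_j/k_BT}$ are scaled so that $\sum_jx_j=1$. Three numbers describe the spectrum $x$: the number of levels $g\le\infty$, the ground-level multiplicity $g_0$, and the \emph{effective degeneracy}
\begin{equation}
\bar g=1\Big/\sum\nolimits_jx_j^2,\qquad g_0\le\bar g\le g .
\end{equation}
The last also governs the two-entity problem of Ref.~\cite{Kim}. For FD systems it is assumed that $g\ge N$, so that one state can hold all the entities.

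Put $\sigma=1$ for BE and $\sigma=-1$ for FD statistics. The partition function $Z_n$ of a state holding $n$ entities is generated by
\begin{equation}
\Xi(z)=\sum_nZ_nz^n=\prod_j(1-\sigma x_jz)^{-\sigma}.
\label{Xi}
\end{equation}
Thus $Z_n$ is the complete symmetric polynomial $h_n(x)$ for bosons, and the elementary one $e_n(x)$ for fermions. For MB statistics $Z_n=1/n!$. A degenerate spectrum of $\gamma$ equal levels has $Z_n=w_\gamma(n)$, where
\begin{equation}
w_\gamma(n)=\frac1{n!}\prod_{k=0}^{n-1}\Big(1+\frac{\sigma k}{\gamma}\Big).
\end{equation}
This expression is also used for real $\gamma\le\infty$, with $\gamma>N-1$ in the FD case.

A realization $\mathbf n=(n_1,\dots,n_s)$, with $\sum_in_i=N$, has weight $\mathbb W(\mathbf n)=\prod_iZ_{n_i}$ and probability $P(\mathbf n)\propto\mathbb W(\mathbf n)$. Let $\mathbf b$ be a balanced realization, whose entries differ by at most one, and let $\mathbf c=(N,0,\dots,0)$. The cost of the decision, in nats and in $s$-bits per entity, is
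\begin{equation}
K=\ln\frac{\mathbb W(\mathbf b)}{\mathbb W(\mathbf c)},\qquad \Delta E^x=\frac{K}{N\ln s}.
\label{K}
\end{equation}
Here $k_BTK$ is the reversible isothermal work of gathering the entities into one state. For a degenerate spectrum with $s$ dividing $N$, Eq.~(\ref{K}) is the exact cost in Table I of Ref.~\cite{Niven2}. When $s$ does not divide $N$, that table interpolates with gamma functions, whereas occupancies are kept integral here.

Define $u_k=(k+1)Z_{k+1}/Z_k$. If the entities $k=0,\dots,N-1$ are dealt to the states in rotation, entity $k$ joins $\fl$ others. Hence
\begin{equation}
K=K_{MB}+\sum_{k=0}^{N-1}\ln\frac{u_{\fl}}{u_k},\quad K_{MB}=\ln\frac{N!}{\prod_ib_i!}.
\label{Ku}
\end{equation}
In particular, the degenerate cost is
\begin{equation}
K^{deg}(\gamma)=K_{MB}+\sum_{k=0}^{N-1}\ln\frac{\gamma+\sigma\fl}{\gamma+\sigma k}.
\label{Kdeg}
\end{equation}

Call a spectrum $x'$ \emph{steeper} than $x$ if $x_j'\propto r_jx_j$ with $r_1\ge r_2\ge\cdots\ge0$. Cooling steepens a spectrum. So does widening any gap between successive levels, or deleting all levels beyond a given one.

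The majorization order is written $\succ$, and a function that increases in this order is Schur-convex \cite{MOA}. Two published results are central to the proofs.

\emph{Khare-Tao theorem} \cite{KT}, which rests on Ref.~\cite{LPP}. If the partition $\lambda$ contains the partition $\mu$, and both have at most $m$ parts, then the ratio of Schur polynomials $\mathsf s_\lambda/\mathsf s_\mu$ is non-decreasing in each variable on $(0,\infty)^m$.

\emph{Efron's theorem} \cite{Efron}, in its integer form. A vector of independent log-concave integer variables, conditioned on its sum, increases stochastically with that sum. By Strassen's theorem \cite{Strassen}, the vectors with sums $M-1$ and $M$ can therefore be coupled so that the second is the first plus a unit vector.

\section{An Apparent Paradox}

For bosons with one level per state, all realizations have the same weight, and $K=0$. This is the costless decision of Refs.~\cite{Niven1,Niven2}, and it may seem to offer information for nothing.

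However, $K=\ln[P(\mathbf b)/P(\mathbf c)]$ compares just two outcomes. An observer who repeats the measurement must record whichever outcome occurs. The mean work of an error-free measurement and the subsequent erasure is at least $k_BTH$ \cite{SU}, where
\begin{equation}
H=-\sum\nolimits_{\mathbf n}P(\mathbf n)\ln P(\mathbf n).
\end{equation}
In the costless example $P$ is uniform, so $H$ is as large as possible. Theorem \ref{thm3} shows that this opposition between $K$ and $H$ is general.

\section{Effect of an \lowercase{$s$}-fold Decision}

The first result orders the costs and bounds them.

\begin{theorem}\label{thm1}
If $x'$ is steeper than $x$, then
\begin{equation}
\begin{split}
0\le K_{BE}(x')&\le K_{BE}(x)<K_{MB}\\
&<K_{FD}(x)\le K_{FD}(x').
\end{split}
\label{chain}
\end{equation}
Moreover, for every spectrum,
\begin{align}
K^{deg}_{BE}(g_0)&\le K_{BE}(x)\le K^{deg}_{BE}(\bar g),\label{BEb}\\
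K^{deg}_{FD}(g)&\le K_{FD}(x)\le K^{deg}_{FD}(\bar g),\label{FDb}
\end{align}
the last inequality applying when $\bar g>N-1$.
\end{theorem}

All four bounds are attained by degenerate spectra, and the upper bounds are attained by every spectrum when $N=2$. The formulas of Ref.~\cite{Niven2} therefore give the greatest cost possible at a given effective degeneracy. The comparisons with $K_{MB}$ and the lower bound in Eq.~(\ref{FDb}) also follow from the classical inequalities. The main new statements are the monotonicity and the upper bounds.

Since $K_{MB}<N\ln s$, a BE decision always has $\Delta E^x<1$. To settle the FD case, put
\begin{equation}
A=\sum_{k=0}^{N-1}\big(k-\fl\big),\qquad D=N\ln s-K_{MB}>0 .
\end{equation}

\begin{theorem}\label{thm2}
The equation $K^{deg}_{FD}(\gamma)=N\ln s$ has exactly one root $g^*>N-1$, and
\begin{equation}
A/D\le g^*\le A/D+N-1.
\label{gstar}
\end{equation}
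For FD statistics the following hold.

(a) A degenerate spectrum has $\Delta E^x<1$ if and only if $g>g^*$.

(b) Any spectrum has $\Delta E^x<1$ if $\bar g>g^*$, and $\Delta E^x>1$ if $\bar g<(1-2Nx_1)A/D$.

(c) Let $\sum_je^{-\epsilon_j/k_BT}$ be finite for all $T>0$. If $g_0<g^*<g$, there is a unique $T^*$ with $\Delta E^x>1$ below it and $\Delta E^x<1$ above it. If $g\le g^*$, then $\Delta E^x\ge1$ at all $T$. If $g_0\ge g^*$, then $\Delta E^x\le1$ at all $T$.
\end{theorem}

For $N=s$, Eq.~(\ref{Kdeg}) gives $g^*=s$. For fixed $s$ and large $N$, one has $A\sim(s-1)N^2/(2s)$ and, by Stirling's formula, $D\sim\frac12(s-1)\ln N$. Hence
\begin{equation}
g^*\sim\frac{N^2}{s\ln N}.
\end{equation}
The two criteria in (b) then agree to leading order whenever $Nx_1\to0$.

As an example, let each state be a $d$-dimensional isotropic harmonic trap of frequency $\omega$. Then $\bar g=\coth^d(\hbar\omega/2k_BT)$ and $x_1\le2^d/\bar g$. Thus $Nx_1\to0$ when $\bar g$ is a fixed multiple of $A/D$, and (b) gives
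\begin{equation}
k_BT^*\sim\frac{\hbar\omega}{2}\left(\frac{N^2}{s\ln N}\right)^{1/d}.
\end{equation}
This is far above the Fermi temperature, which grows as $N^{1/d}$.

The next result concerns all outcomes at once. Each $P$ is regarded as a probability vector indexed by the realizations.

\begin{theorem}\label{thm3}
If $x'$ is steeper than $x$, then
\begin{equation}
P_{FD}(x')\succ P_{FD}(x)\succ P_{MB}\succ P_{BE}(x)\succ P_{BE}(x').
\label{maj}
\end{equation}
\end{theorem}

Every Schur-concave measure of cost is therefore non-decreasing from left to right in Eq.~(\ref{maj}). This covers $H$ and all R\'enyi entropies. It also covers the least number of memory states needed to record the outcome with a prescribed probability of failure. Shannon-entropy comparisons for the classical urn laws, which correspond to degenerate spectra, go back to Karlin and Rinott \cite{KR}. Table \ref{tab} collects the trends.

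\begin{table}[b]
\caption{\label{tab}Cost $K$ of the decision and mean cost $H$ of the record, for any spectrum. Trends are in the weak sense.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Name & $K$ & On cooling & $H$ & On cooling\\
\hline
BE & $<K_{MB}$ & falls & $\ge H_{MB}$ & rises\\
MB & $K_{MB}$ & constant & $H_{MB}$ & constant\\
FD & $>K_{MB}$ & rises & $\le H_{MB}$ & falls\\
\end{tabular}
\end{ruledtabular}
\end{table}

When $N$ is unknown, Ref.~\cite{Niven2} replaces the initial weight by its Stirling form. For degenerate BE and FD states, direct minimization shows that this form is $\inf_{z>0}z^{-N}\Xi(z)^s$. The total cost therefore extends to all spectra as
\begin{equation}
\Delta E^T=\frac1N\log_s\frac{\inf_{z>0}z^{-N}\Xi(z)^s}{Z_N}.
\end{equation}

\begin{theorem}\label{thm4}
For FD statistics, $\Delta E^T>1$ for every spectrum. For degenerate BE states with fixed $s$ and $\alpha=g/N$, $\Delta E^T$ is strictly decreasing in real $N>0$ and equals $1$ at exactly one point.
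\end{theorem}

Thus the FD range with $\Delta E^T<1$, mentioned as a possibility in Ref.~\cite{Niven2}, is empty.

\section{Calculations}

\subsection{Mean occupancies}

Let $\nu_j(n)=x_j\,\partial\ln Z_n/\partial x_j$ be the mean occupancy of level $j$ in a state holding $n$ entities. Fix $j$, and write $\Xi(z)/(1-\sigma x_jz)=\sum_nY_nz^n$, with $Y_{-1}=0$. The $Y_n$ are the partition functions with level $j$ deleted (FD) or duplicated (BE). From Eq.~(\ref{Xi}),
\begin{equation}
\nu_j(n)=\frac{x_jY_{n-1}}{Z_n},\qquad Z_n=Y_n-\sigma x_jY_{n-1}.
\label{Y}
\end{equation}

\begin{lemma}\label{lem1}
Let $g$ be finite and $a_1\ge\cdots\ge a_g$. Then $\sum_ja_j\nu_j(n)$ is concave in $n\in\{0,\dots,N\}$ for FD statistics, and convex for BE statistics.
\end{lemma}

\emph{Proof.} Put $q_n(j)=\nu_j(n+1)-\nu_j(n)$ for $0\le n<N$, so that $\sum_jq_n(j)=1$. By Eq.~(\ref{Y}),
\begin{equation}
q_n(j)=\frac{x_j\,(Y_n^2-Y_{n-1}Y_{n+1})}{Z_nZ_{n+1}} .
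\end{equation}
By the Jacobi-Trudi identities \cite{Mac}, the bracket is a Schur polynomial. For fermions it is $\mathsf s_{(2^n)}$ in the $g-1\ge n$ variables that remain when $x_j$ is deleted. For bosons it is $\mathsf s_{(n,n)}$ in the $g+1$ variables $(x,x_j)$. Both are positive, so $q_n$ is a probability distribution on the levels.

For $n\ge1$, up to a positive factor independent of $j$,
\begin{equation}
\frac{q_n(j)}{q_{n-1}(j)}\propto
\begin{cases}
(\mathsf s_{(2^n)}/\mathsf s_{(2^{n-1})})(x\setminus x_j), & \text{FD},\\[2pt]
(\mathsf s_{(n,n)}/\mathsf s_{(n-1,n-1)})(x,x_j), & \text{BE}.
\end{cases}
\end{equation}
Now replace $j$ by $j+1$. In the FD argument the variable $x_{j+1}$ is replaced by $x_j\ge x_{j+1}$. In the BE argument the extra variable $x_j$ is replaced by $x_{j+1}$. By the Khare-Tao theorem, the ratio is non-decreasing in $j$ for fermions and non-increasing for bosons.

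A monotone likelihood ratio implies stochastic ordering. Hence $\sum_ja_jq_n(j)$ is non-increasing in $n$ for fermions and non-decreasing for bosons. These sums are the increments of $\sum_ja_j\nu_j(n)$. $\square$

The choice $a_j=-\epsilon_j$ is of independent interest. At fixed temperature, the canonical energy of an ideal gas is convex in the number of fermions and concave in the number of bosons.

\subsection{Ordering of the weights}

For positive sequences on $\{0,\dots,N\}$, write $w\tl v$ if $v/w$ is log-concave. This is the relative log-concavity order of Whitt \cite{Whitt}. It is transitive, it is preserved under positive limits, and it is unaffected by geometric factors.

\begin{lemma}\label{lem2}
If $x'$ is steeper than $x$, then
\begin{equation}
\begin{split}
1\tl Z^{BE}(x')&\tl Z^{BE}(x)\tl Z^{MB}\\
&\tl Z^{FD}(x)\tl Z^{FD}(x').
\end{split}
\label{Zchain}
\end{equation}
Also $Z(x)\tl w_{\bar g}$ for BE statistics, and for FD statistics when $\bar g>N-1$.
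\end{lemma}

\emph{Proof.} Each $Z_n$ is continuous in $x$ in the $\ell^1$ norm. By approximation, one may therefore take $g$ finite and all $r_j>0$.

The factors $x_jr_j^t$, $0\le t\le1$, remain ordered in $j$. Along this path,
\begin{equation}
\frac{d}{dt}\ln Z_n=\sum\nolimits_j(\ln r_j)\,\nu_j(n).
\end{equation}
By Lemma \ref{lem1}, whose proof does not use the normalization of $x$, this is concave in $n$ for fermions and convex for bosons. Integration over $t$ gives the two relations between $x$ and $x'$.

Every spectrum is steeper than the degenerate one with $g$ levels, and $w_g^{BE}\tl Z^{MB}\tl w_g^{FD}$ by inspection. This gives the two middle relations. The one-level spectrum is steeper than all others and has $Z_n^{BE}=1$, which gives the first.

For the last claim, Eq.~(\ref{Y}) gives
\[
(n+1)Z_{n+1}=\sum\nolimits_jx_jY_n,\qquad Y_n=Z_n[1+\sigma\nu_j(n)].
\]
Therefore
\begin{equation}
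u_n=1+\sigma\sum\nolimits_jx_j\nu_j(n).
\label{un}
\end{equation}
By Lemma \ref{lem1} with $a_j=x_j$, the sequence $u_n$ is convex in \emph{both} statistics. Since $\nu_j(0)=0$ and $\nu_j(1)=x_j$, the convex sequence
\begin{equation}
d_n=u_n-1-\sigma n/\bar g
\end{equation}
has $d_0=d_1=0$. Thus $d_n/n$ is non-negative and non-decreasing for $n\ge1$. (The inequality $d_n\ge0$ for fermions is the bound of Ref.~\cite{COW}.) It follows that
\[
\frac{u_n}{1+\sigma n/\bar g}=1+\frac{d_n}{n}\cdot\frac{n}{1+\sigma n/\bar g}
\]
is non-decreasing for $0\le n\le N-1$, its value at $n=0$ being $1$. These numbers are the successive ratios of $Z_n/w_{\bar g}(n)$, which is therefore log-convex. $\square$

\emph{Proof of Theorem \ref{thm1}.} If $w\tl v$, the quotient of the sequences $u_k$ formed from $v$ and from $w$ is non-increasing in $k$. Since $\fl\le k$, Eq.~(\ref{Ku}) shows that the cost for $v$ is at least the cost for $w$. Lemma \ref{lem2} now gives Eq.~(\ref{chain}) with weak inequalities, and both upper bounds.

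In Eq.~(\ref{Ku}) every term of the sum has the sign of $-\sigma$ or vanishes. The term $k=1$ equals $-\ln(1+\sigma/\bar g)\ne0$, so the comparisons with $K_{MB}$ are strict.

The lower bounds are cases of Eq.~(\ref{chain}). The degenerate spectrum with $g_0$ levels is steeper than $x$, and for finite $g$, $x$ is steeper than the one with $g$ levels. For $g=\infty$, $K^{deg}_{FD}(g)=K_{MB}$. $\square$

\subsection{The threshold of one $s$-bit}

\emph{Proof of Theorem \ref{thm2}.} By Eq.~(\ref{Kdeg}),
\begin{equation}
K^{deg}_{FD}(\gamma)-K_{MB}=\sum_{k=0}^{N-1}\int_{\fl}^k\frac{dy}{\gamma-y}.
\end{equation}
On $\gamma>N-1$ this decreases strictly from $\infty$ to $0$, and it lies between $A/\gamma$ and $A/(\gamma-N+1)$. Equating it to $D$ gives the unique root, Eq.~(\ref{gstar}) and (a). The first part of (b) follows from Eq.~(\ref{FDb}).

For the second part of (b), Lemma \ref{lem2} gives $1=u_0\ge u_1\ge\cdots\ge u_{N-1}>0$. No level has a greater mean occupancy than the lowest, and $\nu_1$ is concave by Lemma \ref{lem1}. Hence $\nu_j(n)\le\nu_1(n)\le nx_1$. For $1\le k<N$, Eq.~(\ref{Y}) then gives
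\[
\nu_j(k)=\frac{kx_j[1-\nu_j(k-1)]}{u_{k-1}}\ge kx_j(1-Nx_1).
\]
By Eq.~(\ref{un}), $u_k\le1-k(1-Nx_1)/\bar g$. Also $u_m\ge1-m/\bar g$, since $d_m\ge0$. Both estimates pass to infinite spectra by approximation. Using $\ln(a/b)\ge a-b$ for $0<b\le a\le1$, and $\sum_kk\le2A$,
\begin{equation}
K_{FD}-K_{MB}\ge\sum_{k=0}^{N-1}(u_{\fl}-u_k)\ge\frac{A(1-2Nx_1)}{\bar g}.
\end{equation}
The right side exceeds $D$ under the stated condition, which proves (b).

The last two statements of (c) follow from Eq.~(\ref{FDb}) and $\bar g\ge g_0$. Now let $g_0<g^*<g$. The cost is non-increasing in $T$ by Theorem \ref{thm1}. It is also real-analytic, because $Z_n$ is a polynomial in the power sums $\sum_jx_j^m$.

As $T\to\infty$, $\bar g\to g$, so the cost is eventually below $N\ln s$ by (b). As $T\to0$, $x$ tends to the degenerate spectrum with $g_0$ levels. If $g_0\ge N$, the cost tends to $K^{deg}_{FD}(g_0)>N\ln s$. If $g_0<N$, the term $k=g_0$ of Eq.~(\ref{Ku}) diverges and the other terms are non-negative.

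The cost is thus monotone, analytic and not constant. It is therefore strictly monotone, and equals $N\ln s$ exactly once. $\square$

\subsection{The distribution of outcomes}

In this subsection, a log-concave sequence is positive on an initial segment and may vanish afterwards. Let $\mathbb E_w$ denote expectation under the law proportional to $\prod_{i=1}^sw(n_i)$ on $\sum_in_i=M$, where $M\le N$.

\begin{lemma}\label{lem3}
Let $w$ and $\rho$ be log-concave, and let $v=\rho w$. Whenever both laws exist, $\mathbb E_vf\le\mathbb E_wf$ for every Schur-convex $f$.
\end{lemma}

\emph{Proof.} We use induction on $s$, the case $s=1$ being trivial. To break ties, take independent variables $\xi_i$, uniform on $(0,1)$, and put $\tau=\max_i(n_i+\xi_i)$.

For an integer $t\ge0$ and $0<y\le1$, define the log-concave sequence
\[
\chi_{t,y}(n)=1\ \ (n<t),\quad y\ \ (n=t),\quad 0\ \ (n>t).
\]
Given $\tau=t+y$, the vector $\mathbf n$ is a permutation of $(t,\mathbf m)$. Here $\mathbf m$ has $s-1$ entries, sum $M-t$ and weights $w\chi_{t,y}$. The possible values of $t$ form an interval of integers. Let $F(t,y)$ be the mean of $f(t,\mathbf m)$. We first show that $F$ is non-decreasing in $\tau$.

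If $y<y'$, then $\chi_{t,y}=\chi_{t,y/y'}\,\chi_{t,y'}$. The function $f(t,\cdot)$ is Schur-convex, so the induction hypothesis gives $F(t,y)\le F(t,y')$.

Next suppose that $t$ and $t+1$ are both possible, so that $1\le M-t\le(s-1)t$. Let $\mathbf m$ and $\mathbf m'$ have weights $w\chi_{t,1}$, and sums $M-t$ and $M-t-1$. By Efron's theorem they can be coupled so that $\mathbf m$ is $\mathbf m'$ plus a unit vector. Then $(t+1,\mathbf m')$ arises from $(t,\mathbf m)$ by moving one entity from a state holding at most $t$ to a state holding $t$. Hence $(t+1,\mathbf m')\succ(t,\mathbf m)$, and
\[
F(t,1)\le\mathbb Ef(t+1,\mathbf m')\le F(t+1,y).
\]
The second inequality is the induction hypothesis, since $\chi_{t,1}=\chi_{t,1}\,\chi_{t+1,y}$.

Thus $\mathbb E_w[f\mid\tau]$ is non-decreasing in $\tau$ for every Schur-convex $f$. The product $R=\prod_i\rho(n_i)$ is Schur-concave, so $\mathbb E_w[R\mid\tau]$ is non-increasing. Up to a constant, this is the likelihood ratio of $\tau$ under $v$ relative to $w$. Hence $\tau$ is stochastically smaller under $v$.

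Finally, the induction hypothesis applied to $w\chi_{t,y}$ and $v\chi_{t,y}$ gives $\mathbb E_v[f\mid\tau]\le F$. Therefore $\mathbb E_vf\le\mathbb E_vF\le\mathbb E_wF=\mathbb E_wf$. $\square$

\emph{Proof of Theorem \ref{thm3}.} Let $w\tl v$ be neighbours in Eq.~(\ref{Zchain}), with outcome distributions $P_w$ and $P_v$. Since $1\tl w$, the sequence $w$ is log-concave, and $P_w(\mathbf n)$ is Schur-concave in $\mathbf n$.

For $\theta\ge0$, the set $\mathcal D=\{\mathbf n:P_w(\mathbf n)>\theta\}$ thus has a Schur-concave indicator. Lemma \ref{lem3} gives $P_v(\mathcal D)\ge P_w(\mathcal D)$, and so
\begin{equation}
\sum_{\mathbf n}(P_w-\theta)_+\le\sum_{\mathbf n\in\mathcal D}(P_v-\theta)\le\sum_{\mathbf n}(P_v-\theta)_+ .
\end{equation}
The validity of this for all $\theta$ is equivalent to $P_v\succ P_w$ \cite{MOA}. $\square$

\subsection{The total cost}

\emph{Proof of Theorem \ref{thm4}.} For fermions $u_k$ is non-increasing, so $\mathbb W(\mathbf n)/Z_N\ge N!/\prod_in_i!$ for every realization. Summation gives $\sum_{\mathbf n}\mathbb W(\mathbf n)\ge s^NZ_N$.

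This sum is the constant term of $z^{-N}\Xi(z)^s$. That series has non-negative coefficients, and the coefficients of $z^{-N}$ and $z$ are positive. Its infimum therefore exceeds its constant term, and $\Delta E^T>1$.

For degenerate bosons, put $\phi(p)=(\alpha+p)\ln(\alpha+p)-\alpha\ln\alpha$ and $G(N)=\ln\binom{(\alpha+1)N}{N}$. The entropies of Ref.~\cite{Niven2} give
\begin{equation}
(\Delta E^T-1)\ln s=s\phi(1/s)-\frac{G(N)}N+\frac{\ln(1+1/\alpha)}N .
\end{equation}
The function $G$ is convex on $N>0$ \cite{Alzer}, and $G(0)=0$. Hence $G(N)/N$ is non-decreasing, and the right side is strictly decreasing. It tends to $+\infty$ as $N\to0$, and to $s\phi(1/s)-\phi(1)$ as $N\to\infty$. The latter is negative, because $\phi$ is strictly convex with $\phi(0)=0$. $\square$

\section{Conclusions}

The exact cost of an $s$-fold decision has been extended from degenerate states to states with any spectrum and temperature. Steepening the spectrum moves the BE and FD costs monotonically away from the MB value, in opposite directions. The formulas of Ref.~\cite{Niven2} reappear as sharp bounds, and the range in which fermions cost less than one $s$-bit is delimited by one critical degeneracy and at most one critical temperature. Each of these changes in $K$ is accompanied by the opposite ordering of the cost of recording the outcome: bosons give the cheapest decision and the most expensive record.

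The proofs require identical states and non-interacting entities. The total cost for bosons has been treated only for degenerate states, and its dependence on a general spectrum remains open.

\end{document}
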